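\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\io}{\int_0^1}
\newcommand{\Th}{\overline\Theta}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\vec m}

\begin{document}

\title{A short proof of uniqueness in the shape programming of a magnetic elastica}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of choosing the magnetization of a planar cantilever, together with a list of applied fields, so that the beam approximates a list of target shapes. Durastanti, Giacomelli and Tomassetti proved that, if the fields are penalized strongly enough, the optimum is unique and is identified by a Lagrange-multiplier system. Their proof uses Sturm--Liouville theory and two nested contractions. We give a short proof which needs neither. It consists of one linear Cauchy problem, one test variation, and one Taylor expansion. It also yields more: every minimizer has a multiplier, the threshold for uniqueness is explicit, and above it the system has exactly one solution, with no restriction on the intensity of the fields.
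\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
A thin elastic body with a permanent magnetization can be bent from a distance by a magnetic field. This is the working principle of several small soft robots \cite{Hu,Lum}, and it raises an inverse problem: to find the magnetization and the fields which produce given shapes. Ciambella and Tomassetti \cite{CT} formulated it for rods as a constrained minimization. For a related problem, in which the width of the beam is designed, see \cite{Li}.

The rigorous analysis is due to Durastanti, Giacomelli and Tomassetti \cite{DGT}. They prove that minimizers exist, that they solve a Lagrange-multiplier system outside certain resonant cases, and that they are unique when the fields are sufficiently expensive. Uniqueness is the delicate point. The constraint is nonlinear, and tracking problems for semilinear equations can have several minimizers \cite{Pi}. The purpose of this paper is to give a simpler proof of these results.

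\subsection{The mathematical model}
We adopt the dimensionless model of \cite{DGT}. Let $I=(0,1)$ and $\m(v)=(\cos v,\sin v)$, and let $D\m$, $D^2\m$ be the derivatives of $\m$. At the point $s\in I$, the tangent to the beam is rotated by the angle $\vth(s)$, and the magnetization makes the angle $\alpha(s)$ with the tangent. The beam is clamped at $s=0$ and free at $s=1$. Its equilibria in a uniform field $\vec h\in\R^2$ solve the \emph{state equation}
\begin{equation}\label{state}
-\vth''=\vec h\cdot D\m(\alpha+\vth)\quad\text{in } I,\qquad \vth(0)=\vth'(1)=0.
\end{equation}
For $|\vec h|>\pi^2/4$ the beam may buckle, and \eqref{state} may have several solutions.

\subsection{The optimal design-control problem}
Throughout, we fix $n$ \emph{targets} $\bar{\bm\vth}=(\bar\vth_1,\dots,\bar\vth_n)\in L^2(I)^n$ and we set
\[
\Th^2=\sum_{i=1}^n\io\bar\vth_i^2,\qquad V=\{v\in H^1(I):v(0)=0\},\qquad \cH=\R^{2n}\times V\times V^n .
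\]
A point $x=(\bm h,\alpha,\bm\vth)\in\cH$ consists of the \emph{controls} $\bm h=(\vec h_1,\dots,\vec h_n)$, the \emph{design} $\alpha$, and the \emph{states} $\bm\vth=(\vth_1,\dots,\vth_n)$. We write $|\bm h|^2=\sum_i|\vec h_i|^2$. The \emph{constraint mapping} $G:\cH\to(V^n)'$ is
\[
\langle G(x),\bm u\rangle=\sum_{i=1}^n\io\Big(\vth_i'u_i'-\vec h_i\cdot D\m(\alpha+\vth_i)\,u_i\Big),
\]
and the \emph{admissible set} is $\cA=\{x\in\cH:G(x)=0\}$. Thus $x\in\cA$ means that each $\vth_i$ solves \eqref{state} with $\vec h=\vec h_i$. The problem is to minimize over $\cA$ the \emph{cost}
\[
\cC(x)=\cC_{\eps,\gamma}(x)=\frac12\sum_{i=1}^n\io(\vth_i-\bar\vth_i)^2+\frac\eps2\io(\alpha')^2+\frac\gamma2|\bm h|^2 .
\]
The associated \emph{Lagrange-multiplier system}, for the unknown $(x,\bm\lambda)\in\cH\times V^n$, is
\begin{equation}\label{EQ}
\left\{\begin{array}{lll}
(P_{\vth_i}): & -\vth_i''=\vec h_i\cdot D\m(\alpha+\vth_i), & \vth_i'(1)=0,\\[1ex]
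(P_{\lambda_i}): & -\lambda_i''=\lambda_i\,\vec h_i\cdot D^2\m(\alpha+\vth_i)+\vth_i-\bar\vth_i,\quad & \lambda_i'(1)=0,\\[1ex]
(P_\alpha): & \eps\alpha''=\sum_{j=1}^n\lambda_j\,\vec h_j\cdot D^2\m(\alpha+\vth_j), & \eps\alpha'(1)=0,\\[1ex]
(P_{\vec h_i}): & \gamma\vec h_i=-\io\lambda_i\,D\m(\alpha+\vth_i), &
\end{array}\right.
\end{equation}
for $i=1,\dots,n$. The conditions at $s=0$ are part of the definition of $V$.

\subsection{Our results}
We start from the existence theorem of \cite{DGT}, whose proof is recalled in Section \ref{sec:ex}.

\begin{theorem}\label{thm:ex}
If $\eps,\gamma>0$, then $\cC$ has a minimizer in $\cA$. Every minimizer satisfies $|\bm h|^2\le\Th^2/\gamma$.
\end{theorem}

A point $x\in\cA$ is called \emph{regular} if the differential $DG(x)$ is surjective. In \cite[Theorem 1.4]{DGT} regularity is derived from a non-resonance condition on a Sturm--Liouville operator. We show in Section \ref{sec:lag} that no condition is needed.

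\begin{theorem}\label{thm:lag}
Let $\eps,\gamma\ge0$. Every point of $\cA$ is regular. For every minimizer $x$ of $\cC$ in $\cA$ there is exactly one $\bm\lambda\in V^n$ such that $(x,\bm\lambda)$ solves \eqref{EQ}. If $\eps>0$, then $\alpha'(0)=0$.
\end{theorem}

The main theorem is proved in Section \ref{sec:un}.

\begin{theorem}\label{thm:main}
Let $\eps>0$ and
\begin{equation}\label{gamma}
\gamma>\gamma_*:=\max\Big\{1,\ 8\Big(1+\frac1\eps\Big)\Th^2\Big\}.
\end{equation}
Then \eqref{EQ} has exactly one solution $(x,\bm\lambda)$ in $\cH\times V^n$, and $x$ is the only minimizer of $\cC$ in $\cA$. Moreover,
\[
\alpha'(0)=0,\qquad |\bm h|\le\Th/\gamma,\qquad \|\vth_i\|_\infty\le\tfrac12|\vec h_i|\quad(i=1,\dots,n).
\]
If the targets are in $C^k([0,1])$, with $0\le k\le\infty$, then $\alpha$, $\vth_i$ and $\lambda_i$ are in $C^{k+2}([0,1])$.
\end{theorem}

This contains the uniqueness results of \cite{DGT}.

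\begin{coro}[{\cite[Theorems 1.7 and 1.8]{DGT}}]\label{cor}
Let $\bar{\bm\vth}\in C([0,1])^n$, $\eps>0$, and $0<K<\pi^2/4$. There is $\gamma_{**}=\gamma_{**}(\bar{\bm\vth},\eps,K)$ such that, for $\gamma>\gamma_{**}$, system \eqref{EQ} has exactly one solution with $\max_i|\vec h_i|\le K$, the cost has exactly one minimizer, and the two coincide. The solution is classical, $\alpha'(0)=0$, and $\|\vth_i\|_\infty\le|\vec h_i|$ for all $i$.
\end{coro}

\begin{proof}
Take $\gamma_{**}=\max\{\gamma_*,\Th/K\}$ and apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}[The method and its sources]
In \cite{DGT} the state and adjoint equations are solved for fields below the buckling threshold, and Lipschitz estimates are proved for the solutions. These feed a contraction for $\bm h$, nested inside a contraction for $\alpha$. We never solve either boundary-value problem. The argument has three steps.
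\begin{itemize}
\item[(a)] Turning the field has the same effect as turning the clamp. Hence surjectivity of $DG$ reduces to a linear Cauchy problem, which is always solvable (Lemma \ref{lem:onto}).
\item[(b)] Moving the clamp along the beam and rescaling preserves $\cA$. Testing \eqref{EQ} with this variation bounds all of its solutions (Lemma \ref{lem:bound}).
\item[(c)] A solution whose multiplier is small compared with $\sqrt\gamma$ is a strict global minimizer (Proposition \ref{prop:glob}). There cannot be two strict global minimizers.
\end{itemize}
Step (c) adapts an idea of Ahmad Ali, Deckelnick and Hinze \cite[Section 3]{ADH}, who certify global minima in semilinear elliptic control by a bound on the adjoint state. Step (b) is an argument of Pohozaev type \cite{Po}. As for (a), multipliers for problems with a singular linearized state equation and distributed controls have been obtained through unique continuation; see \cite{BC,Ve}. The formulas for the differentials and the computation giving $\alpha'(0)=0$ are those of \cite{DGT}. Apart from basic facts on Sobolev spaces and linear ODEs, we rely only on the classical multiplier rule, stated in the Appendix.
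\end{remark}

\subsection{Open problems}
We do not claim that \eqref{gamma} is sharp. The number of minimizers for large targets and small $\gamma$ is not determined here, nor is their existence for $\eps=\gamma=0$. Both questions are raised in \cite[Section 1.6]{DGT}.

\section{Notation and preliminaries}\label{sec:pre}

We write $\|\cdot\|_p$ for the norm of $L^p(I)$, and $\|\bm v\|_p^2=\sum_i\|v_i\|_p^2$ for a list of functions. The space $V$ is a Hilbert space with norm $\|v\|=\|v'\|_2$, and $\|v\|_2\le\|v\|_\infty\le\|v\|$.

Let $v\in V$ and $f\in L^2(I)$. Then $\io v'u'=\io fu$ for all $u\in V$ if and only if $v\in H^2(I)$, $-v''=f$ and $v'(1)=0$. In that case
\begin{equation}\label{green}
v'(s)=\int_s^1f(t)\,dt,\qquad v(s)=\io\min\{s,t\}f(t)\,dt .
\end{equation}
All derivatives of $\m$ are unit vectors. Hence every $x\in\cA$ satisfies
\begin{equation}\label{theta}
|\vth_i''|\le|\vec h_i|,\qquad|\vth_i'(s)|\le(1-s)|\vec h_i|,\qquad\|\vth_i\|_\infty\le\tfrac12|\vec h_i| .
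\end{equation}

For a point $x=(\bm h,\alpha,\bm\vth)\in\cH$ and an increment $y=(\bm k,\beta,\bm v)\in\cH$ we abbreviate
\[
\phi_i=\alpha+\vth_i,\qquad d_i=\vth_i-\bar\vth_i,\qquad r_i=\vec h_i\cdot D^2\m(\phi_i),\qquad\psi_i=\beta+v_i .
\]
With the notation $(a,b)^\perp=(b,-a)$, we have
\begin{equation}\label{rot}
r_i=\vec h_i^\perp\cdot D\m(\phi_i).
\end{equation}
We define $R_i$ by
\[
(\vec h_i+\vec k_i)\cdot D\m(\phi_i+\psi_i)=(\vec h_i+\vec k_i)\cdot D\m(\phi_i)+r_i\psi_i+R_i .
\]
Taylor's formula, to first order in the term with $\vec k_i$ and to second order in the term with $\vec h_i$, gives
\begin{equation}\label{rem}
|R_i|\le|\vec k_i|\,|\psi_i|+\tfrac12|\vec h_i|\,\psi_i^2 .
\end{equation}
Set
\begin{align}
D\cC(x)y&=\sum_i\io d_iv_i+\eps\io\alpha'\beta'+\gamma\sum_i\vec h_i\cdot\vec k_i,\label{DC}\\
\langle DG(x)y,\bm u\rangle&=\sum_i\io\Big(v_i'u_i'-\big(\vec k_i\cdot D\m(\phi_i)+r_i\psi_i\big)u_i\Big).\label{DG}
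\end{align}
Then the following expansions are exact:
\begin{align}
\cC(x+y)-\cC(x)&=D\cC(x)y+\tfrac12\big(\|\bm v\|_2^2+\eps\|\beta\|^2+\gamma|\bm k|^2\big),\label{expC}\\
\langle G(x+y)-G(x),\bm u\rangle&=\langle DG(x)y,\bm u\rangle-\sum_i\io R_iu_i .\label{expG}
\end{align}
The remainders are $O(\|y\|_\cH^2)$, so \eqref{DC} and \eqref{DG} are the Fr\'echet differentials. The coefficients $D\m(\phi_i)$ and $r_i$ depend continuously on $x$ in the uniform norm, and $D\cC$ is affine and bounded. Therefore $\cC$ and $G$ are of class $C^1$.

Finally, $(x,\bm\lambda)\in\cH\times V^n$ solves \eqref{EQ} if and only if $x\in\cA$ and
\begin{equation}\label{stat}
D\cC(x)y=\langle DG(x)y,\bm\lambda\rangle\qquad\text{for all }y\in\cH .
\end{equation}
Indeed, varying only $v_i$, only $\beta$, or only $\vec k_i$ in \eqref{stat} gives $(P_{\lambda_i})$, $(P_\alpha)$, or $(P_{\vec h_i})$, respectively.

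\section{Existence of a minimizer}\label{sec:ex}

We use the direct method, as in \cite{DGT}.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
We have $0\in\cA$. Along a minimizing sequence, $\bm h$ and $\alpha$ are bounded by the cost, and $\bm\vth$ is bounded in $V^n$ by \eqref{theta}. For a subsequence the controls converge, while the designs and states converge weakly in $V$ and uniformly. Hence the constraint $G=0$ passes to the limit, and the limit is a minimizer by weak lower semicontinuity. For any minimizer $x$, the inequality $\cC(x)\le\cC(0)$ gives
\begin{equation}\label{comp}
\|\bm d\|_2^2+\gamma|\bm h|^2\le\Th^2 .
\end{equation}
\end{proof}

\begin{remark}[Attainable targets]
Theorem 1.2 of \cite{DGT} contains two further statements. They are not used below, and we recall their proofs for completeness.

Suppose that the target is \emph{attainable}, that is, $\bar x=(\bar{\bm h},\bar\alpha,\bar{\bm\vth})\in\cA$ for some $\bar{\bm h}$ and $\bar\alpha$. Comparison with $\bar x$ shows that minimizers of $\cC_{\eps,\eps}$ satisfy
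\[
\|\bm d\|_2^2+\eps\big(\|\alpha\|^2+|\bm h|^2\big)\le\eps\big(\|\bar\alpha\|^2+|\bar{\bm h}|^2\big).
\]
By the compactness argument above, as $\eps\to0$ they converge weakly, up to subsequences, to a point of $\cA$ with $\bm d=0$. Such a point minimizes $\cC_{0,0}$.

For $n=1$, every $\bar\vth\in H^3(I)$ with $\bar\vth(0)=\bar\vth'(1)=0$ is attainable. Choose $H>\|\bar\vth''\|_\infty$ and $g=\arcsin(\bar\vth''/H)\in H^1(I)$, and take $\alpha=g-g(0)-\bar\vth$ and $\vec h=H\m(-g(0))$. Then $\vec h\cdot D\m(\alpha+\bar\vth)=-H\sin g=-\bar\vth''$.
\end{remark}

\section{The Lagrange multiplier formulation}\label{sec:lag}

We solve the linearized equation starting from the free end. This produces a wrong value at the clamp, which we correct by turning the field.

\begin{lemma}\label{lem:onto}
For every $x\in\cH$, the operator $DG(x):\cH\to(V^n)'$ is surjective.
\end{lemma}

\begin{proof}
Let $T\in(V^n)'$. By the Riesz theorem, $\langle T,\bm u\rangle=\sum_i\io w_i'u_i'$ for some $\bm w\in V^n$. Since $r_i$ and $w_i$ are continuous, the linear Cauchy problem
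\[
-z_i''=r_i(z_i+w_i),\qquad z_i(1)=z_i'(1)=0
\]
has a solution $z_i\in C^2([0,1])$. Define $y\in\cH$ by
\[
\vec k_i=z_i(0)\,\vec h_i^\perp,\qquad\beta=0,\qquad v_i=w_i+z_i-z_i(0).
\]
By \eqref{rot}, $\vec k_i\cdot D\m(\phi_i)+r_i\psi_i=r_i(z_i+w_i)=-z_i''$. Since $u_i(0)=z_i'(1)=0$, we obtain
\[
\langle DG(x)y,\bm u\rangle=\sum_i\io\big(w_i'u_i'+z_i'u_i'+z_i''u_i\big)=\langle T,\bm u\rangle .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
Every point is regular by Lemma \ref{lem:onto}. If $x$ is a minimizer, the multiplier rule and the reflexivity of $V^n$ give $\bm\lambda\in V^n$ satisfying \eqref{stat}. It is unique because $DG(x)$ is surjective. If $\eps>0$, then $(P_\alpha)$, \eqref{rot} and $(P_{\vec h_i})$ yield
\[
-\eps\alpha'(0)=\sum_i\io r_i\lambda_i=\sum_i\vec h_i^\perp\cdot\io\lambda_iD\m(\phi_i)=-\gamma\sum_i\vec h_i^\perp\cdot\vec h_i=0 .\qedhere
\]
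\end{proof}

\section{An a priori bound; uniqueness}\label{sec:un}

In this section $\eps,\gamma>0$. We first bound the fields for an arbitrary solution of \eqref{EQ}. To see where the test variation comes from, clamp the beam at $s=t$ and rescale $[t,1]$ to unit length. The new states are $\vth_i(t+(1-t)s)-\vth_i(t)$, and likewise for $\alpha$. They are equilibria for the fields $(1-t)^2\vec h_i$, rotated by $-\phi_i(t)$. The variation below is the derivative of this family at $t=0$.

\begin{lemma}\label{lem:bound}
Every solution of \eqref{EQ} satisfies $2\gamma|\bm h|\le\|\bm d\|_2$.
\end{lemma}

\begin{proof}
By $(P_\alpha)$ and $(P_{\vth_i})$, we have $\alpha\in C^2([0,1])$, $\vth_i\in C^3([0,1])$, and $\vth_i'''=-r_i\phi_i'$. Define $y\in\cH$ by
\[
\vec k_i=\phi_i'(0)\,\vec h_i^\perp-2\vec h_i,\qquad\beta=(1-s)\alpha'-\alpha'(0),\qquad v_i=(1-s)\vth_i'-\vth_i'(0).
\]
Then $\psi_i=(1-s)\phi_i'-\phi_i'(0)$ and $v_i'=(1-s)\vth_i''-\vth_i'$. In particular $v_i'(1)=0$. By \eqref{rot},
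\[
\vec k_i\cdot D\m(\phi_i)+r_i\psi_i=-2\vec h_i\cdot D\m(\phi_i)+(1-s)r_i\phi_i'=2\vth_i''-(1-s)\vth_i'''=-v_i'' .
\]
Thus $DG(x)y=0$, and \eqref{stat} gives $D\cC(x)y=0$, that is,
\[
2\gamma|\bm h|^2=\sum_i\io d_iv_i+\eps\io\alpha'\beta' .
\]
An integration by parts shows that
\[
\io\alpha'\beta'=\io\big((1-s)\alpha'\alpha''-(\alpha')^2\big)=-\tfrac12\alpha'(0)^2-\tfrac12\|\alpha\|^2\le0 .
\]
By \eqref{theta}, $|v_i'|\le2(1-s)|\vec h_i|$, so $\|v_i\|_\infty\le|\vec h_i|$. Therefore $2\gamma|\bm h|^2\le\|\bm d\|_2\,|\bm h|$.
\end{proof}

Next we compare a solution with an arbitrary admissible point. The tracking term in the cost already controls the difference of the states, so no stability estimate for \eqref{state} is required.

\begin{prop}\label{prop:glob}
Let $(x,\bm\lambda)$ be a solution of \eqref{EQ} such that
\begin{equation}\label{small}
2\Big(1+\frac1\eps\Big)\|\bm\lambda\|_\infty^2<\gamma .
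\end{equation}
Then $\cC(x+y)>\cC(x)$ whenever $x+y\in\cA$ and $y\ne0$.
\end{prop}

\begin{proof}
Since $G(x+y)=G(x)=0$, \eqref{stat} and \eqref{expG} give $D\cC(x)y=\sum_i\io\lambda_iR_i$. With $Q=\|\bm v\|_2^2+\eps\|\beta\|^2$, formula \eqref{expC} becomes
\begin{equation}\label{id}
\cC(x+y)-\cC(x)=\frac Q2+\frac\gamma2|\bm k|^2+\sum_i\io\lambda_iR_i .
\end{equation}
By $(P_{\vec h_i})$, $|\vec h_i|\le\|\lambda_i\|_\infty/\gamma$. Hence \eqref{rem} and Young's inequality give
\[
\Big|\io\lambda_iR_i\Big|\le\|\lambda_i\|_\infty|\vec k_i|\,\|\psi_i\|_2+\frac{\|\lambda_i\|_\infty^2}{2\gamma}\|\psi_i\|_2^2\le\frac\gamma2|\vec k_i|^2+\frac{\|\lambda_i\|_\infty^2}{\gamma}\|\psi_i\|_2^2 .
\]
By the Cauchy--Schwarz inequality, $\|\psi_i\|_2^2\le(\|v_i\|_2+\|\beta\|)^2\le(1+\frac1\eps)Q$. Therefore
\[
\cC(x+y)-\cC(x)\ge\bigg(\frac12-\Big(1+\frac1\eps\Big)\frac{\|\bm\lambda\|_\infty^2}{\gamma}\bigg)Q ,
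\]
which is positive if $Q>0$. If $Q=0$, then $\bm v=0$ and $\beta=0$, so $R_i=0$ and $\bm k\ne0$. The right-hand side of \eqref{id} then equals $\frac\gamma2|\bm k|^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:ex} and \ref{thm:lag}, system \eqref{EQ} has a solution. Let $(x,\bm\lambda)$ be \emph{any} solution. By \eqref{theta}, Lemma \ref{lem:bound}, and $\gamma>1$,
\[
\|\bm d\|_2\le\Th+\tfrac12|\bm h|\le\Th+\tfrac14\|\bm d\|_2 .
\]
Since $\gamma>\max\{1,\Th^2\}\ge\Th$, it follows that
\begin{equation}\label{dh}
\|\bm d\|_2\le\frac43\Th,\qquad|\bm h|\le\frac{2\Th}{3\gamma}\le\frac23 .
\end{equation}
Applying \eqref{green} to $(P_{\lambda_i})$, we find
\begin{equation}\label{lam}
\|\lambda_i\|_\infty\le\tfrac12|\vec h_i|\,\|\lambda_i\|_\infty+\|d_i\|_2 .
\end{equation}
By \eqref{dh}, this gives $\|\bm\lambda\|_\infty\le\frac32\|\bm d\|_2\le2\Th$. So \eqref{small} follows from \eqref{gamma}, and by Proposition \ref{prop:glob} $x$ is the only minimizer of $\cC$ in $\cA$. Thus all solutions have the same $x$, and by Theorem \ref{thm:lag} they have the same $\bm\lambda$.

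The identity $\alpha'(0)=0$ is in Theorem \ref{thm:lag}, and the two bounds are in \eqref{dh} and \eqref{theta}. Finally, \eqref{EQ} expresses the second derivatives of $\alpha$, $\vth_i$ and $\lambda_i$ as smooth functions of $(\alpha,\bm\vth,\bm\lambda,\bar{\bm\vth})$. The stated regularity follows by induction.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} removes the restriction $\max_i|\vec h_i|\le K<\pi^2/4$ from the uniqueness class of \cite{DGT}. In particular, the threshold no longer blows up as $K\to\pi^2/4$ (compare \cite[Remark 6.4]{DGT}). We end with two comments.

\begin{remark}[\bf Small targets]
For uniqueness of the minimizer alone, the condition $\gamma>1$ can be dropped. Indeed, let $\gamma>8(1+\frac1\eps)\Th^2$. By \eqref{comp}, a minimizer satisfies $\|\bm d\|_2\le\Th$ and $|\bm h|\le1$. Then \eqref{lam} gives $\|\bm\lambda\|_\infty\le2\Th$, and Proposition \ref{prop:glob} applies.
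\end{remark}

\begin{remark}[\bf Numerical schemes]
The contractions in \cite{DGT} also furnish an iterative scheme, whereas our proof does not. On the other hand, Proposition \ref{prop:glob} holds for all $\eps,\gamma>0$. As in \cite{ADH}, it provides a test of global optimality for a solution of \eqref{EQ} found by any method.
\end{remark}

\section*{Appendix}

\subsection*{The multiplier rule}
We have used the following classical result \cite[p.~270]{Ze}. Let $X$ and $Y$ be real Banach spaces, and let $f:X\to\R$ and $G:X\to Y$ be of class $C^1$. Suppose that $x$ minimizes $f$ on $\{G=0\}$ and that $DG(x)$ is surjective. Then there is $\ell\in Y'$ such that $Df(x)=\ell\circ DG(x)$.

\end{document}
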